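\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\TP}{\mathbb{TP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Stable pencils of tropical curves and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize \emph{\textbf{Abstract.---} We determine which tropical lines are stable pencils of tropical hypersurfaces with a given $n$-element support through $n-2$ points. The answer is a connectivity condition at the vertices of the line, valid in every dimension and without genericity assumptions. It extends a theorem of Cools on trivalent lines that are compatible with a planar support. Contrary to a statement of Richter-Gebert, Sturmfels and Theobald, compatibility is not necessary, and we find all quartets on which it can fail. For a planar support with $g$ interior points, a nondegenerate stable pencil comes from exactly $2^g$ configurations. If the support consists of all lattice points of a polygon, the fixed points of such a pencil correspond to the triangles of a unimodular triangulation. Pencils of cubics through eight general points have $6435$ combinatorial types.\\ \\
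\indent \textbf{MSC 2020.---} 14T15, 14T20, 52B20, 14C20}}

\section{Introduction}

Fix a set $\A=\{a_1,\ldots,a_n\}\subset\mathbb{Z}^m$ of $n\geq3$ points with $m$-dimensional convex hull. We write $[n]=\{1,\ldots,n\}$ and often identify $i$ with $a_i$. A coefficient vector $c\in\TP^{n-1}=\R^n/\R(1,\ldots,1)$ gives a tropical polynomial $F_c(P)=\min_i\{c_i+a_i\cdot P\}$ on $\R^m$. The sets
$$\sigma_c(P)=\{i\in[n]\,:\,c_i+a_i\cdot P=F_c(P)\},\qquad P\in\R^m,$$
are the \textit{cells} of the regular subdivision $\Delta(c)$ of $\A$. A cell may contain points that are not vertices of its convex hull, and an index may lie in no cell. The tropical hypersurface of $F_c$ passes through $P$ when $|\sigma_c(P)|\geq2$. For $m=2$ these are the plane curves of \cite{RGST,Cool}, written in affine coordinates.

A pencil of such hypersurfaces is a tropical line $L\subset\TP^{n-1}$, see \cite{SpSt}. It is a tree with leaves $1,\ldots,n$ at infinity, and its \textit{type} is the underlying leaf-labelled tree. Each edge determines a \textit{split} $I|I^c$ of $[n]$ and points towards $I$ in the direction $e_I=\sum_{i\in I}e_i$. We say that $ij|kl$ is a \textit{quartet} of $L$ if some edge separates $i,j$ from $k,l$. The \textit{branches} at a point $c\in L$ are the leaf sets of the components of $L\setminus\{c\}$, and $\deg(c)$ is their number.

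A \textit{configuration} $C$ is an unordered list of $n-2$ points of $\R^m$, with repetitions allowed. Its \textit{stable pencil} $L_C$ is the tropical line with Pl\"ucker coordinates
\begin{equation}\label{eq plucker}
p_{ij}=\min_{\psi}\sum_{P\in C}a_{\psi(P)}\cdot P,
\end{equation}
where $\psi$ runs over the bijections $C\to[n]\setminus\{i,j\}$. If all these minima are attained only once, then $C$ is called \textit{general}. In that case $L_C$ consists of all hypersurfaces with support $\A$ through $C$.

The question of which lines are of the form $L_C$ goes back to Richter-Gebert, Sturmfels and Theobald \cite[Section 6]{RGST}, for $m=2$. Call $ij|kl$ \textit{crossing} if the segments $[a_i,a_j]$ and $[a_k,a_l]$ meet and do not lie on one line. Call $L$ \textit{compatible} with $\A$ if it has no crossing quartet.\footnote{In \cite{RGST,Cool}, one of the two segments is required to be an edge of the convex hull of the four points. This is the same condition when no three of the points are collinear. When exactly three are, we take an edge to contain only two of the points, as the count in \cite[Corollary 6.4]{RGST} requires. We impose nothing on four collinear points.} Call $L$ \textit{nondegenerate} if it is trivalent and, for each vertex $v$, the subdivision $\Delta(v)$ is a \textit{maximal triangulation}, that is, a triangulation with vertex set $\A$. The main theorem of Cools \cite[Theorem 1.2]{Cool} states that every nondegenerate compatible line is the stable pencil of a general configuration.

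We replace this sufficient condition by a necessary and sufficient one, for all lines and all $m$. Say that $I\subset[n]$ is \textit{connected in $\Delta(c)$} if the graph on $I$ that joins two indices whenever they share a cell is connected. A \textit{rainbow triple} at a trivalent vertex $v$ is a cell of $\Delta(v)$ with exactly one element in each branch at $v$.

\begin{theorem}\label{thm main}
Let $m$ be arbitrary and let $L\subset\TP^{n-1}$ be a tropical line.
\begin{enumerate}
\item[(a)] $L$ is a stable pencil if and only if, for every vertex $v$ and every branch $I$ at $v$, the complement $I^c$ is connected in $\Delta(v)$.
\item[(b)] $L$ is the stable pencil of a general configuration if and only if it is trivalent and has a rainbow triple at every vertex.
\end{enumerate}
If $L$ is trivalent and the cells of all $\Delta(v)$ are affinely independent, then the conditions in (a) and (b) are equivalent.
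\end{theorem}

In the remaining theorems, $m=2$. The next one describes the exact role of compatibility.

\begin{theorem}\label{thm compatible}
\begin{enumerate}
\item[(a)] A compatible line is a stable pencil if and only if each $i\in[n]$ lies in a cell of $\Delta(v_i)$, where $v_i$ is the vertex adjacent to the leaf $i$.
\item[(b)] A crossing quartet occurs in some stable pencil if and only if at least one of its four points lies in the interior of $\conv(\A)$. It then occurs in the stable pencil of a general configuration.
\end{enumerate}
\end{theorem}

Part (a) and the last sentence of Theorem \ref{thm main} contain the theorem of Cools. Part (b) corrects \cite[Theorem 6.3]{RGST}, which asserts that every stable pencil is compatible. That assertion holds for supports without interior points, such as that of conics, but fails for curves of every degree $d\geq3$. Example \ref{ex counter} is a counterexample that can be checked by hand.

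A nondegenerate stable pencil determines its configuration up to finitely many choices. Let $g$ be the number of points of $\A$ in the interior of $\conv(\A)$, and call $\A$ \textit{saturated} if $\A=\conv(\A)\cap\mathbb{Z}^2$. A tree is \textit{adapted} to a maximal triangulation if both sides of each of its splits are connected in that triangulation. Trivalent adapted trees are the bond carvings of \cite{SeTh}. The \textit{fixed locus} of a pencil is the intersection of all its curves.

\begin{theorem}\label{thm fixed}
Let $L$ be a nondegenerate stable pencil.
\begin{enumerate}
\item[(a)] There are exactly $2^g$ configurations $C$ with $L_C=L$, and all of them are general.
\item[(b)] Let $\A$ be saturated. The rainbow triples at all the vertices of $L$ are the triangles of a single maximal triangulation $\Delta_L$, to which $L$ is adapted. The fixed locus of $L$ consists of $n-2+g$ distinct points, one dual to each rainbow triple.
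\end{enumerate}
\end{theorem}

For curves of degree $d$ this gives exactly $d^2$ fixed points. Finally, we extend \cite[Theorem 1.3]{Cool}, which says that all compatible trivalent types occur.

\begin{theorem}\label{thm types}
Consider the following properties of a trivalent tree $T$ with leaf set $[n]$:
\begin{enumerate}
\item[(i)] $T$ is adapted to a regular maximal triangulation of $\A$;
\item[(ii)] $T$ is the type of $L_C$ for some general configuration $C$;
\item[(iii)] $T$ is adapted to a maximal triangulation of $\A$.
\end{enumerate}
Then (i) implies (ii), and if $\A$ is saturated, (ii) implies (iii). Each converse fails for some saturated support. If $g=1$, the three properties are equivalent and hold for exactly $\binom{2n-5}{n-2}$ trees.
\end{theorem}

Thus there are $\binom{15}{8}=6435$ types of pencils of cubics through eight general points. The corresponding number for conics is $14$ \cite{RGST}. For arbitrary $g$, Theorem \ref{thm main}(b) reduces (ii) to finitely many systems of linear inequalities, but we do not obtain a purely combinatorial description of the types.

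The use of rainbow triangles, Hall's theorem and a bipartite tree to produce a general configuration is due to Cools. The fibres of the map sending an arbitrary matrix to its tropical maximal minors \cite{FiRi} were described by Fink and Olarte \cite{FiOl}. Proposition \ref{prop fibre}(a) is a form of their description in corank two, which we prove directly. Theorem \ref{thm main}(a) decides when such a fibre contains a matrix of the special form $(a_i\cdot P)$. For a connectivity criterion for points to determine a single hypersurface, see \cite{John}.

Section \ref{section stable} contains the proof of Theorem \ref{thm main}. Sections \ref{section compatible}, \ref{section fixed} and \ref{section types} treat plane curves and prove the other three theorems in turn.

\section{Stable pencils}\label{section stable}

We use two standard facts about a tropical line $L$ with Pl\"ucker vector $p$, see \cite{SpSt} and \cite[Section 2.2]{FiOl}.
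\begin{enumerate}
\item[(P1)] For $c\in L$, the pairs $\{i,j\}$ that minimize $p_{ij}-c_i-c_j$ are exactly those with $i$ and $j$ in different branches at $c$.
\item[(P2)] $ij|kl$ is a quartet of $L$ if and only if $p_{ij}+p_{kl}>p_{ik}+p_{jl}$.
\end{enumerate}

\begin{lemma}\label{lemma move}
Let $x\neq y$ be points of $L$ and let $I$ be the branch at $x$ in the direction of $y$. If $\sigma_x(P)\not\subset I$, then $\sigma_y(P)=\sigma_x(P)\setminus I$. In particular, a subset of $I^c$ that is connected in $\Delta(x)$ is connected in $\Delta(y)$.
\end{lemma}

\begin{proof}
The path from $x$ to $y$ starts in the direction $e_I$ and continues in directions $e_J$ with $J\subset I$. So $y-x$ has a representative that is positive on $I$ and zero on $I^c$.
\end{proof}

Let $C$ be a configuration. A \textit{matching at $c$} is an injection $\psi:C\to[n]$ with $\psi(P)\in\sigma_c(P)$ for all $P\in C$. Every bijection $\psi:C\to[n]\setminus\{i,j\}$ satisfies
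\begin{equation}\label{eq bound}
\sum_{P\in C}a_{\psi(P)}\cdot P-c_i-c_j\;\geq\;\sum_{P\in C}F_c(P)-\sum_{k=1}^nc_k,
\end{equation}
with equality if and only if $\psi$ is a matching at $c$.

\begin{lemma}\label{lemma matching}
Let $c\in L_C$.
\begin{enumerate}
\item[(a)] A matching at $c$ that misses $\{i,j\}$ exists if and only if $i$ and $j$ lie in different branches at $c$. In that case, these matchings are exactly the bijections attaining the minimum in \eqref{eq plucker}.
\item[(b)] If $I$ is a branch at $c$, then $I^c$ is connected in $\Delta(c)$, even if only the cells $\sigma_c(P)$ with $P\in C$ are used.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $w(P,k)=c_k+a_k\cdot P$ and minimize $\sum_Pw(P,\psi(P))$ over all injections $\psi:C\to[n]$. By (P1), the pairs missed by optimal injections are those in different branches. By linear programming duality for this assignment problem, there are numbers $u_P\in\R$ and $y_k\geq0$ with $u_P\leq w(P,k)+y_k$, such that every optimal $\psi$ gives equality at all $(P,\psi(P))$ and misses only indices $k$ with $y_k=0$. Each index is missed by some optimal injection, so $y=0$. Hence the optimal injections are exactly the matchings at $c$. The last assertion follows from \eqref{eq bound}.

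(b) Take $i\in I$ and distinct $j,j'\in I^c$. Let $\psi$ and $\psi'$ be matchings that miss $\{i,j\}$ and $\{i,j'\}$. Put $k_0=j$ and, as long as $k_t\neq j'$, define $Q_t\in C$ and $k_{t+1}$ by $\psi'(Q_t)=k_t$ and $\psi(Q_t)=k_{t+1}$. Since $\psi$ misses $j$, this sequence does not repeat, so it ends at $j'$. Both $k_t$ and $k_{t+1}$ lie in $\sigma_c(Q_t)$. Using $\psi'$ on $Q_0,\ldots,Q_{t-1}$ and $\psi$ on the other points gives a matching that misses $\{i,k_t\}$. So $k_t\in I^c$ for all $t$, by (a).
\end{proof}

A \textit{distribution} of $C$ over a line $L$ is a partition of $C$ into lists $C_v$, one for each vertex $v$, such that $|C_v|=\deg(v)-2$ and the following holds:
\begin{enumerate}
\item[(H)] for every nonempty $D\subset C_v$, the set $\bigcup_{P\in D}\sigma_v(P)$ meets at least $|D|+2$ branches at $v$.
\end{enumerate}
Given a distribution and a branch $I$ at $x\in L$, let $C(x,I)$ be the union of the $C_v$ over the vertices $v$ in the corresponding component of $L\setminus\{x\}$.

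\begin{lemma}\label{lemma extend}
For every $i\in I$ there is a bijection $\psi:C(x,I)\to I\setminus\{i\}$ with $\psi(P)\in\sigma_x(P)$ for all $P$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $|I|=1$, both sets are empty. Otherwise let $v$ be the vertex of the component that is nearest to $x$. Its branches are $I^c,I_1,\ldots,I_r$, say with $i_1:=i\in I_1$. By (H) and Hall's theorem, we can write $C_v=\{P_2,\ldots,P_r\}$ and choose $i_s\in\sigma_v(P_s)\cap I_s$ for $s\geq2$. Send $P_s$ to $i_s$, and use the induction hypothesis to map $C(v,I_s)$ onto $I_s\setminus\{i_s\}$ for $s\geq1$. The resulting bijection has $\psi(P)\in\sigma_v(P)\cap I$, and this set equals $\sigma_x(P)$ by Lemma \ref{lemma move}.
\end{proof}

\begin{proposition}\label{prop fibre}
\begin{enumerate}
\item[(a)] $L=L_C$ if and only if $C$ has a distribution over $L$. The distribution is then unique.
\item[(b)] If $L=L_C$, then $C$ is general if and only if $L$ is trivalent and $\sigma_v(P_v)$ is a rainbow triple for every vertex $v$, where $C_v=\{P_v\}$.
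\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $C$ has a distribution. Let $p$ and $q$ be Pl\"ucker vectors of $L_C$ and $L$. Fix $i$ and a point $c$ in the interior of the ray of $L$ with leaf $i$. For every $j\neq i$, Lemma \ref{lemma extend} gives a matching at $c$ that misses $\{i,j\}$. By \eqref{eq bound}, $p_{ij}-c_j$ does not depend on $j$. By (P1), neither does $q_{ij}-c_j$. So $p_{ij}-q_{ij}$ is independent of $j$ for each $i$. Hence $p-q$ is constant and $L=L_C$.

Conversely, let $L=L_C$. Let $C_v$ consist of those $P\in C$ for which $\sigma_v(P)$ meets at least two branches at $v$. If $P\in C_v$ and $w\neq v$, then $\sigma_w(P)$ lies in the branch at $w$ in the direction of $v$, by Lemma \ref{lemma move}. So the $C_v$ are disjoint. For a branch $I$ at $v$, let $D_I$ consist of the $P\in C$ with $\sigma_v(P)\subset I$. Some matching at $v$ misses an element of $I$, so $|D_I|\leq|I|-1$. Summing over the branches gives $|C_v|\geq\deg(v)-2$. Since $\sum_v(\deg(v)-2)=n-2$, all these inequalities are equalities, and the $C_v$ partition $C$.

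Let $D\subset C_v$ be nonempty, and let $I,J$ be two branches met by $\sigma_v(P)$ for some $P\in D$. Take a matching at $v$ that misses an element of $I$ and an element of $J$. Since $|D_K|=|K|-1$ for every branch $K$, it sends the points of $D$ into $|D|$ distinct branches other than $I$ and $J$. This proves (H). In any distribution, the list at $v$ is contained in our $C_v$ by (H), which gives uniqueness.

(b) Let $C$ be general and let $v$ be a vertex of degree $r$. Take $i,j$ in different branches at $v$. Consider the ways of choosing $\psi(P)\in\sigma_v(P)$ for $P\in C_v$ with one value in each of the other $r-2$ branches. There is at least one, by (H). By Lemma \ref{lemma extend}, each extends to a matching at $v$ that misses $\{i,j\}$. So there is exactly one, by Lemma \ref{lemma matching}(a).

Consider the $(r-2)\times r$ matrix of zeros and ones recording which branches meet $\sigma_v(P)$, for $P\in C_v$. We have shown that all its maximal minors are $\pm1$. Its kernel over $\mathbb{F}_2$ is therefore a plane on which the $r$ coordinates are pairwise independent linear forms. There are only three nonzero forms, so $r=3$. The uniqueness above now says that $\sigma_v(P_v)$ has exactly one element in each branch.

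For the converse, fix $i\neq j$ and a vertex $v$ on the path between these leaves. Join $P\in C$ to $k\in[n]$ if $k\in\sigma_v(P)$. The point $P_v$ has three neighbours, and every other $P_w$ has two by Lemma \ref{lemma move}. This bipartite graph has $2n-2$ nodes and $2n-3$ edges, and it is connected by Lemma \ref{lemma matching}(b). So it is a tree, and only one matching at $v$ misses $\{i,j\}$. By Lemma \ref{lemma matching}(a), $C$ is general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (b) follows from Proposition \ref{prop fibre}. Given (a), so does the last sentence, because every nonempty subset of an affinely independent cell is a cell. The condition in (a) is necessary by Lemma \ref{lemma matching}(b).

Assume that this condition holds, and fix a vertex $v$ with branches $I_1,\ldots,I_r$. By Proposition \ref{prop fibre}(a), it is enough to find $r-2$ points that satisfy (H).

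Each index belongs to some $I_s^c$, which is connected and has at least two elements. So each index lies in a cell of $\Delta(v)$. Moreover, each $I_s$ is connected in $\Delta(v)$: if it is not a singleton, it is the complement of a branch at a neighbour of $v$, and Lemma \ref{lemma move} applies. It follows that
$$X_s=\bigcup_{i\in I_s}\{P\in\R^m\,:\,i\in\sigma_v(P)\}$$
is a nonempty connected union of closed convex polyhedra. The sets $X_s$ cover $\R^m$. Let $G$ be the graph on $[r]$ in which $s$ and $t$ are adjacent if $X_s\cap X_t\neq\emptyset$. It is connected, and by assumption it remains so after deleting any one node.

We claim the following. If $S\subset[r]$ is connected in $G$ and $2\leq|S|<r$, then $X_s\cap X_{s'}\cap X_t\neq\emptyset$ for some distinct $s,s'\in S$ and some $t\notin S$.

Let $U$ be a component of $G-S$. Every other component is adjacent to $S$, so $G-U$ is connected. Hence $X=\bigcup_{t\in U}X_t$ and $X'=\bigcup_{s\notin U}X_s$ are connected polyhedral sets with union $\R^m$. Since $H_1(\R^m)=0$, the Mayer--Vietoris sequence shows that
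$$X\cap X'=\bigcup_{s\in S}(X\cap X_s)$$
is connected. At least two of the closed sets on the right are nonempty, for otherwise one node would separate $U$ from the rest of $S$. Therefore two of them meet, which proves the claim.

Start with an edge $S$ of $G$ and apply the claim repeatedly, each time adding $t$ to $S$. After renumbering the branches, we obtain points $P_3,\ldots,P_r$ such that $\sigma_v(P_t)$ meets $I_t$ and at least two of $I_1,\ldots,I_{t-1}$. For a nonempty sublist $D$, the cells meet the $|D|$ branches $I_t$ with $P_t\in D$, and the first member of $D$ contributes two more. So (H) holds.
\end{proof}

We record two facts from this proof. \textit{At a vertex $v$ of a stable pencil, every index lies in a cell of $\Delta(v)$, and every branch is connected in $\Delta(v)$.}

\begin{remark}
All tropical lines are stable pencils if and only if every pair $\{a_i,a_j\}$ is the intersection of $\A$ with a face of $\conv(\A)$, as for the vertices of a cyclic polytope with $m\geq4$. Indeed, such a pair is a cell of every subdivision. Conversely, take a line with a trivalent vertex $e_i+e_j$ adjacent to the leaves $i$ and $j$. Theorem \ref{thm main}(a) gives a point $P$ with $1+a_i\cdot P=1+a_j\cdot P\leq a_k\cdot P$ for all $k\neq i,j$.
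\end{remark}

\section{Compatibility}\label{section compatible}

From now on, $m=2$.

\begin{example}\label{ex counter}
Let $a_1,\ldots,a_5$ be the points $(1,0),(0,1),(0,0),(1,1),(2,2)$, and let $C=\{(0,0),(7,-6),(5,-2)\}$. The matrix $(a_i\cdot P)$ is
$$\begin{pmatrix}0&0&0&0&0\\7&-6&0&1&2\\5&-2&0&3&6\end{pmatrix}.$$
Each minimum in \eqref{eq plucker} is attained once, and the values are
$$\begin{array}{c|cccccccccc}
ij&12&13&14&15&23&24&25&34&35&45\\\hline
p_{ij}&1&-3&-6&-6&5&2&1&-1&-3&-6
\end{array}$$
We have $p_{12}+p_{34}=0>-1=p_{13}+p_{24}=p_{14}+p_{23}$, so $12|34$ is a quartet of $L_C$. But $[a_1,a_2]$ and $[a_3,a_4]$ are the diagonals of the unit square. Thus $C$ is general and $L_C$ is not compatible with $\A$.
\end{example}

In what follows, $h$ is a generic vector close to $(\|a_i\|^2)_i$ and $\varepsilon>0$ is small. If every index lies in a cell of $\Delta(c)$, then the triangulation $\Delta(c+\varepsilon h)$, which refines $\Delta(c)$, is maximal. Indeed, $i\in\sigma_c(P)$ and $\{i\}=\sigma_h(Q)$ imply $\{i\}=\sigma_{c+\varepsilon h}(P+\varepsilon Q)$. We also use that the graph of a triangulated polygon stays connected when one vertex is deleted.

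\begin{lemma}\label{lemma perturb}
For every stable pencil $L$, there is a nondegenerate stable pencil that has all the splits of $L$.
\end{lemma}

\begin{proof}
General configurations are dense, and by (P2) a split of $L_C$ survives a small perturbation of $C$. So we may assume that $L$ is trivalent and has a rainbow triple at every vertex. Then $L+\varepsilon h$ is nondegenerate. Let $v$ be a vertex of $L$ with branches $I,J,K$. By Theorem \ref{thm main}(a), it suffices to show that $I^c$ is connected in $\Delta(v+\varepsilon h)$. We use induction on $|I^c|$.

The case $|I|=1$ is clear, so let $|I|\geq2$. The sets $J$ and $K$ are connected, by induction and Lemma \ref{lemma move}. Let $\{i,j,k\}$ be a rainbow triple at $v$, with $i\in I$. Then $\{j,k\}$ is an edge of $\Delta(v+\varepsilon h)$ unless $a_i$ lies between $a_j$ and $a_k$. In that case $i$ would lie in no cell at the neighbouring vertex $v+\ell e_I$ of $L$, which is impossible. So $J\cup K$ is connected.
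\end{proof}

The next lemma uses short edges, as in the proof of \cite[Theorem 1.3]{Cool}.

\begin{lemma}\label{lemma short}
A tree $T$ that is adapted to a regular maximal triangulation $\Delta$ is the type of a stable pencil. If $T$ is trivalent, this pencil can be taken nondegenerate.
\end{lemma}

\begin{proof}
The set of all $c$ with $\Delta(c)=\Delta$ is open, so it contains all vertices of some line of type $T$ with short bounded edges. Apply Theorem \ref{thm main}(a).
\end{proof}

\begin{lemma}\label{lemma boundary}
Suppose that $a_i,a_k,a_j,a_l$ lie in this cyclic order on the boundary of $\conv(\A)$. Then $ij|kl$ is not a quartet of any stable pencil, nor of any tree adapted to a maximal triangulation.
\end{lemma}

\begin{proof}
Otherwise there are a split $I|I^c$ with $i,j\in I$ and $k,l\in I^c$, and a maximal triangulation in which both sides are connected. In the case of a pencil, apply Lemma \ref{lemma perturb} and take $\Delta(v)$ for an end point $v$ of the edge with this split. We obtain disjoint paths in the polygon from $a_i$ to $a_j$ and from $a_k$ to $a_l$. This contradicts the Jordan curve theorem.
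\end{proof}

\begin{proof}[Proof of Theorem \ref{thm compatible}]
(a) We have seen that the condition is necessary. If it holds, then by Lemma \ref{lemma move} every index lies in a cell of $\Delta(v)$, for every vertex $v$. So each cell of $\Delta(v)$ contains all points of $\A$ in its convex hull. Let $J$ be a branch at $v$ and let $i,i'\in J^c$. We must connect $i$ to $i'$ inside $J^c$.

Suppose first that $S=[a_i,a_{i'}]$ contains no point of $J$. Then $S$ does not meet $\conv(\sigma)$ for any cell $\sigma\subset J$. Otherwise, since $a_i\notin\conv(\sigma)$, the first point of $S$ in $\conv(\sigma)$ would be a transversal intersection with a segment $[a_j,a_{j'}]$, where $j,j'\in\sigma$. Then $ii'|jj'$ would be a crossing quartet of $L$. Now list, in order along $S$, the cells whose relative interiors meet $S$. Each contains an element of $J^c$, consecutive ones are nested, the first contains $i$ and the last contains $i'$. This connects $i$ to $i'$.

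If $S$ contains a point of $J$, compatibility forces all of $J$ to lie on the line spanned by $S$. Take $a_k$ off this line, and apply the first case to the pairs $i,k$ and $k,i'$.

(b) If all four points of a crossing quartet $ij|kl$ are on the boundary, then the two pairs alternate along it, and Lemma \ref{lemma boundary} applies.

Suppose instead that $a_l$ is an interior point. We may assume that $S=[a_k,a_l]$ contains neither $a_i$ nor $a_j$. For if $a_i\in S$, then $a_i$ is an interior point and $[a_i,a_j]$ contains neither $a_k$ nor $a_l$, so we can exchange the two pairs. Let $I=\A\cap S$, and let $c_t$ be the distance from $a_t$ to $S$. Then $I$ is a cell of $\Delta(c)$, and by convexity of the distance every index lies in a cell. In the maximal triangulation $\Delta(c+\varepsilon h)$, the subcomplex induced on $I$ is a path with support $S$. The set $\conv(\A)\setminus S$ is connected because $a_l$ is interior, and it retracts onto the subcomplex induced on $I^c$. So the tree whose only bounded edge has split $I|I^c$ is adapted to this triangulation. Lemmas \ref{lemma short} and \ref{lemma perturb} give a nondegenerate stable pencil with this split. By Theorem \ref{thm main}, it comes from a general configuration.
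\end{proof}

\section{Fixed locus of a nondegenerate pencil}\label{section fixed}

In this section $L$ is a nondegenerate stable pencil, so its rainbow triples are triangles.

\begin{lemma}\label{lemma count}
There is exactly one rainbow triangle at a vertex $v$ if all three branches at $v$ contain a boundary point of $\conv(\A)$. Otherwise there are exactly two.
\end{lemma}

\begin{proof}
There is at least one, by Theorem \ref{thm main}. Add to the graph of $\Delta(v)$ a node inside each rainbow triangle, joined to its corners. In the first case, add also a node outside the polygon, joined to a boundary point of each branch. This graph is planar and the three branches are connected in it. Since it has no $K_{3,3}$ minor, we added at most two nodes. This settles the first case.

Now suppose that the branch $I$ has no boundary point, and let $J$ be another branch. Each edge between $I$ and $J$ lies in two triangles. A triangle has an odd number of such edges exactly when it is rainbow. So the number of rainbow triangles is even, and equals two.
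\end{proof}

\begin{lemma}\label{lemma edge}
Let $\A$ be saturated, and let $[u,v]$ be a bounded edge of $L$, with $v=u+\ell e_I$ and $\ell>0$. For $c\in[u,v]$, no cell of $\Delta(c)$ contains two elements of $I$ and two of $I^c$. The union $U_I(c)$ of the two-dimensional cells with a majority of their corners in $I$ does not depend on $c\in[u,v]$.
\end{lemma}

\begin{proof}
Each singleton is a cell of $\Delta(u)$ and of $\Delta(v)$. Taking convex combinations, we see that it is a cell of $\Delta(c)$. So every two-dimensional cell of $\Delta(c)$ is a lattice polygon whose only lattice points are its corners, hence a triangle or a parallelogram. Suppose that a parallelogram has corners $i,i'\in I$ and $j,j'\in I^c$.

If $[a_i,a_{i'}]$ is a side, then $e_I$ is an affine function on the four corners, so the four lifted points are coplanar for all $c\in[u,v]$. The set of $c$ for which they form a cell is then open in $[u,v]$. It is also closed, because cells have at most four elements. So the parallelogram is a cell of the triangulation $\Delta(u)$, a contradiction.

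Suppose that $[a_i,a_{i'}]$ is a diagonal. By Theorem \ref{thm main}(a), there is a path in $I$ from $i$ to $i'$ along edges of $\Delta(v)$, and a path in $I^c$ from $j$ to $j'$ along edges of $\Delta(u)$. By Lemma \ref{lemma move}, all these edges are cells of $\Delta(c)$. Closing the paths by the two diagonals gives two closed plane curves that meet exactly once, and transversally. This is impossible.

So every two-dimensional cell has a strict majority of its corners in $I$ or in $I^c$. If a parallelogram is cut into two triangles, both have the same majority as the parallelogram. Since $\Delta(c')$ refines $\Delta(c)$ for $c'$ near $c$, the set $U_I(c)$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fixed}]
(a) By Proposition \ref{prop fibre}, the configurations with $L_C=L$ correspond bijectively to the choices of one rainbow triangle at each vertex, and they are all general. The vertices at which all three branches contain a boundary point are the trivalent vertices of the subtree spanned by the $n-g$ boundary leaves. There are $n-g-2$ of them, so there are $g$ other vertices. Lemma \ref{lemma count} gives $2^g$ choices, and $n-2+g$ rainbow triangles in total.

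(b) Let $I$ be a branch at a vertex $u$. We claim that $U_I(u)$ is tiled by the rainbow triangles at the vertices in the corresponding component of $L\setminus\{u\}$. If $|I|=1$, then $U_I(u)$ is empty and there are no such vertices. Otherwise let $v$ be the neighbour of $u$ in this component, with branches $I^c,I_1,I_2$. A triangle of $\Delta(v)$ has a majority in $I$ exactly when it has a majority in $I_1$, has a majority in $I_2$, or is rainbow at $v$. These cases exclude each other. Since $U_I(u)=U_I(v)$, the claim follows by induction on $|I|$.

Each triangle of $\Delta(u)$ is rainbow or has a majority in exactly one branch at $u$. Hence the rainbow triangles at all the vertices tile $\conv(\A)$. Their only lattice points are their corners, so they form a maximal triangulation $\Delta_L$. Any two branches at a common vertex are joined by an edge of $\Delta_L$. By induction on its size, each side of a split is connected in $\Delta_L$.

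By \cite[Theorem 1.1]{Cool}, a point $P$ is fixed if and only if, for some $c\in L$, the cell $\sigma_c(P)$ meets three branches at $c$ or contains two elements from each of two branches. The second case cannot occur at a vertex, where cells have at most three elements. It cannot occur inside a ray, where one of the two branches is a singleton, nor inside a bounded edge, by Lemma \ref{lemma edge}. So the fixed points are the points dual to the rainbow triangles. These points are distinct by Lemma \ref{lemma move}.
\end{proof}

\section{Combinatorial types}\label{section types}

The two examples below are based on a well-known non-regular triangulation of the square $[0,3]^2$, see \cite{KaZi}. Write $xy$ for the point $(x,y)$, and call the four disjoint segments
$$[00,21],\qquad[30,22],\qquad[33,12],\qquad[03,11]$$
the \textit{pinwheel}. No regular triangulation $\Delta(c)$ has all four as edges. Indeed, the first forces $c_{00}+3c_{21}<c_{30}+3c_{11}$, and the four rotations of this inequality add up to $0<0$.

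\begin{example}\label{ex not realized}
Let $\A=\{0,1,2,3\}^2$. Take a trivalent planar tree whose leaves are the twelve boundary points in cyclic order. Replace the leaf at each corner of the square by a vertex with two leaves, namely the end points of the pinwheel segment at that corner. The resulting tree $T$ is adapted to every maximal triangulation that contains the pinwheel, so it satisfies (iii).

If $T$ satisfied (ii), Lemma \ref{lemma perturb} would give a nondegenerate stable pencil of type $T$. Each pinwheel pair is the complement of a branch. By Theorem \ref{thm main}(a) and Lemma \ref{lemma move}, it would be an edge of $\Delta(v)$ for every vertex $v$. This is impossible.
\end{example}

\begin{example}\label{ex not regular}
Add the points $q=(-1,-1)$ and $q'=(4,4)$ to $\{0,1,2,3\}^2$. This gives a saturated support $\A$, invariant under $\rho(x,y)=(3-x,3-y)$. Put
$$J_1=\{03,11\},\quad J_2=J_1\cup\{q,10,20,01,02,12\},\quad J_3=J_2\cup\{00\},$$
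so that $\rho(J_3)=J_3^c$. Consider the five splits defined by $J_1,J_2,J_3,\rho(J_2),\rho(J_1)$.

\textit{No tree with these splits is adapted to a regular maximal triangulation.} Such a triangulation would have the edges $[03,11]$ and $[30,22]$. Since $J_2^c$ is connected, it would also have an edge from $00$ to a point of $J_3^c$. The segments from $00$ to $22$, $33$, $q'$ and $30$ contain other lattice points. Those to $13$ and $23$ cross $[03,11]$, and those to $31$ and $32$ cross $[30,22]$. So $[00,21]$ is an edge, and by symmetry so is $[33,12]$. This is the whole pinwheel.

\textit{There is a stable pencil with these splits.} For $N\gg0$, define $c$ by $c_q=N^2+6$, $c_{q'}=N^2$ and
$$\begin{array}{c|cccc}
c_{xy}&x=0&x=1&x=2&x=3\\\hline
y=3&N+6&N-5&N-3&N\\
y=2&N+5&8&0&N-1\\
y=1&N+5&6&2&N-1\\
y=0&N+6&N+3&N+1&N
\end{array}$$
We find $\Delta(c)$ by successive refinement. The terms in $N^2$ cut the polygon into the square $[0,3]^2$ and four triangles with apex $q$ or $q'$. The terms in $N$ cut the square into $[1,2]^2$ and four trapezoids. The constant terms triangulate $[1,2]^2$, since $c_{11}+c_{22}\neq c_{21}+c_{12}$. Going counterclockwise, the successive differences of $c$ along the parallel sides of the trapezoids are
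$$\begin{array}{c|cccc}
&\text{bottom}&\text{right}&\text{top}&\text{left}\\\hline
\text{outer side}&-3,-2,-1&-1,0,1&-3,-2,11&-1,0,1\\
\text{inner side}&-4&-2&8&-2
\end{array}$$
The outer differences increase. So $q$ is joined to all points on the bottom and left sides of the square, and $q'$ to all points on the other two sides. Each trapezoid is cut into four triangles, whose unit bases appear in the order of increasing difference. Thus $\Delta(c)$ is a maximal triangulation, and it has the edges $[00,21]$, $[30,22]$ and $[03,11]$. These edges, the edges at $q$ and $q'$, and the sides of the trapezoids show that $J_1,J_2,J_3$ and their complements are connected in $\Delta(c)$.

The vector $c'=c\circ\rho$ satisfies $c=c'+12e_{J_3}$ in $\TP^{17}$. Let $L$ be a $\rho$-invariant line whose bounded edges give exactly our five splits, with middle edge $[c',c]$ and with the other four bounded edges very short. The three vertices at or near $c$ have subdivision $\Delta(c)$, so they satisfy the condition of Theorem \ref{thm main}(a). By symmetry, so do the other three. Hence $L$ is a stable pencil. Lemma \ref{lemma perturb} now gives a trivalent tree that satisfies (ii) but not (i). In particular, the triangulation $\Delta_L$ of Theorem \ref{thm fixed} is not always regular.
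\end{example}

\begin{proof}[Proof of Theorem \ref{thm types}]
Lemma \ref{lemma short} and Theorem \ref{thm main} show that (i) implies (ii). For saturated $\A$, Lemma \ref{lemma perturb} and Theorem \ref{thm fixed}(b) show that (ii) implies (iii). The converses fail by Examples \ref{ex not regular} and \ref{ex not realized}.

Let $g=1$, with interior point $a_n$. By Lemma \ref{lemma boundary}, each of (ii) and (iii) implies that the subtree spanned by the $n-1$ boundary leaves is planar with respect to their cyclic order. Conversely, every such $T$ is adapted to the triangulation that joins $a_n$ to all other points, because one side of each split contains $a_n$ and the other consists of consecutive boundary points. This triangulation is regular: take $c_i=\|a_i\|^2$ for $i<n$ and $c_n\ll0$. So the three properties are equivalent. There are $\frac{1}{n-2}\binom{2n-6}{n-3}$ planar trivalent trees on the boundary leaves, and the leaf $n$ can be attached to any of their $2n-5$ edges. This gives $\binom{2n-5}{n-2}$ trees.
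\end{proof}

\end{document}
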